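\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainborel}{Theorem~\ref{thm:borel}}
\newtheorem*{mainabels}{Theorem~\ref{thm:abels}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\abels}{\mathit{Ab}}
\newcommand{\Thomp}[1]{\mathscr{T}(#1)}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title[Thompson groups for matrix groups]{Thompson groups for matrix groups,\\ and a short proof of their finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witzel and Zaremsky proved that the generalized Thompson group of the upper triangular matrix groups over a ring of $S$-integers in a global function field is of type~$\F_{\abs{S}-1}$ but not of type~$\FP_{\abs{S}}$. We give a short proof. The positive half comes from an action on a poset of cosets, and the negative half from a quasi-retraction onto the $2$-by-$2$ triangular matrices. Both arguments work over every ring, and the first also recovers the corresponding theorem for Abels groups.
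\end{abstract}

\maketitle

\section*{Introduction}

Thompson's group $F$ was shown to be of type~$\F_\infty$ by Brown and Geoghegan \cite{BG}, and the same has since been proved for many of its relatives. Here \emph{type~$\F_m$} means having a classifying space with finite $m$-skeleton, and type~$\F_\infty$ means type~$\F_m$ for all $m$. Type~$\F_m$ implies its homological analogue, type~$\FP_m$.

Relatives of $F$ with prescribed finiteness properties were found by Witzel and Zaremsky \cite{WZ}. Their theory of cloning systems assembles the groups $B_n(R)$ of invertible upper triangular matrices over a ring $R$ into a single group $\Thomp{B_*(R)}$. The Abels groups $\abels_n(R) \le B_{n+1}(R)$ give rise to a subgroup $\Thomp{\abels_*(R)}$. The purpose of this note is to reprove the two main results of \cite{WZ}:

\begin{mainborel}[Witzel--Zaremsky]
If $S$ is a finite non-empty set of places of a global function field, with ring of $S$-integers $\calO_S$, then $\Thomp{B_*(\calO_S)}$ is of type~$\F_{\abs{S}-1}$ and is not of type~$\FP_{\abs{S}}$.
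\end{mainborel}

\begin{mainabels}[Witzel--Zaremsky]
For every prime $p$, the group $\Thomp{\abels_*(\Z[1/p])}$ is of type~$\F_\infty$.
\end{mainabels}

In terms of the \emph{finiteness length} $\phi(G) \defeq \sup\{m \mid G \text{ is of type } \F_m\}$, we show for every unital ring $R$ that
\begin{equation}\label{eq:bounds}
\liminf_n \phi(B_n(R)) \le \phi(\Thomp{B_*(R)}) \le \phi(B_2(R))\text{.}
\end{equation}
The lower bound appears in \cite{WZ} in this generality, while the upper bound is proved there for $R = \calO_S$.

The original proof of the lower bound uses the Stein--Farley complex. Its descending links are analyzed by means of reduced forms for matrices, a proof that they are flag complexes, and a relative Hatcher flow. We use instead a poset of cosets indexed by arbitrary finite sets of dyadic rationals. This poset is directed, hence contractible, and there is no need to pass to a Stein--Farley subcomplex. Its descending links are skeleta of coset complexes, which can be built inductively by deleting the first row and column of a matrix.

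The original proof of the upper bound lets a quotient of $\Thomp{B_*(\calO_S)}$ act on an infinite product of Bruhat--Tits trees, determines the stabilizers, and transfers the result back with a new relative version of Brown's criterion. We replace all of this by one formula, \eqref{eq:retraction}, which says that $B_2(R)$ is a quasi-retract of $\Thomp{B_*(R)}$.

We quote three things: Brown's criterion, classical facts about $F$ (including that it is of type~$\F_\infty$), and the finiteness properties of the matrix groups themselves, which are also the starting point of \cite{WZ}. No result of \cite{WZ} is assumed.

\medskip

Several of the ideas have earlier sources. The splitting of $\Thomp{B_*(R)}$ over $F$, the formula for iterated cloning, and the $2$-by-$2$ blocks attached to dyadic points are all in \cite{WZ}. So is the plan of inducting over links while comparing vertices that differ only in the first row. The action of $F$ on finite sets of dyadic rationals was used for wreath products by Bartholdi, Cornulier and Kochloukova \cite[Section~6]{BCK}; see \cite{KM} for a topological approach to such products. Coset complexes are the subject of Abels and Holz \cite{AH}, and our count of non-zero labels is the usual ``bad simplex'' argument for labeled complexes, compare \cite{BWW,HW}. The passage from a quasi-retraction to finiteness properties is due to Alonso \cite{Alonso}. It was applied to Thompson-like groups by Skipper, Witzel and Zaremsky \cite{SWZ} and to wreath products in \cite[Appendix~A]{FKLZ}. Santos Rego \cite{SR} proved upper bounds like the one in \eqref{eq:bounds} for groups with suitable triangular retracts.

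\medskip

Section~\ref{sec:prelim} states the quoted results. In Section~\ref{sec:groups} we define the groups and write them as semidirect products. The coset complexes are shown to be highly connected in Section~\ref{sec:cosets}, and the theorems are proved in Section~\ref{sec:fin}.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prelim}

\subsection{Connectivity and Brown's criterion}

A complex is $(-1)$-connected if it is non-empty, and every complex is $d$-connected for $d \le -2$. With these conventions the suspension of a $d$-connected complex is $(d+1)$-connected for all $d$.

\begin{observation}[Gluing]\label{obs:gluing}
Let $d \ge 0$. Suppose a simplicial complex $Z$ is the union of a subcomplex $Y$ and of contractible subcomplexes $Z_i$, any two of which meet only inside $Y$. If every $Z_i \cap Y$ is $(d-1)$-connected then the pair $(Z,Y)$ is $d$-connected.
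\end{observation}

\begin{proof}
Each pair $(Z_i,Z_i \cap Y)$ is $d$-connected. So, up to homotopy equivalence relative to $Y$, the complex $Z$ arises from $Y$ by attaching cells of dimension greater than $d$.
\end{proof}

We use \cite[Theorems~2.2 and~3.2]{Brown} in the following customary form.

\begin{theorem}[Brown's criterion]\label{thm:brown}
Let $m \ge 1$ and let $G$ act on a contractible simplicial complex $X$ with simplex stabilizers of type~$\F_m$. Suppose $X$ is the directed union of $G$-invariant subcomplexes $X_\alpha$, each with finitely many orbits of simplices. Then $G$ is of type~$\F_m$ (respectively $\FP_m$) if and only if every $X_\alpha$ lies in some $X_\beta$ such that the inclusion is trivial on $\pi_i$ (respectively $\tilde{H}_i$) for all $i < m$.
\end{theorem}

\subsection{Thompson's group $F$}\label{sec:F}

Let $D \defeq \Z[1/2] \cap (0,1)$. The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many break points, all in $D$, whose slopes are powers of $2$. For each $n$ it acts transitively on the $n$-element subsets $P \subseteq D$. The stabilizer $F_P$ fixes $P$ pointwise and is isomorphic to $F^{n+1}$; see \cite{CFP} and \cite[Section~6]{BCK}. Hence $F_P$ is of type~$\F_\infty$ by \cite{BG}.

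A finite rooted binary tree $T$ with $n$ leaves cuts $[0,1]$ into $n$ intervals by repeated halving. Let $P(T)$ be the set of the $n-1$ cut points. Every finite subset of $D$ lies in some $P(T)$. If $U$ also has $n$ leaves, let $f_{T,U} \in F$ take the intervals of $U$ affinely to those of $T$. Every $f \in F$ is of the form $f_{T,U}$, and $T$ can be taken to be any sufficiently large tree \cite{CFP}.

\subsection{Matrix groups}

Throughout, $R$ is a unital ring, not necessarily commutative, and $B_n(R)$ is the group of upper triangular $n$-by-$n$ matrices with units on the diagonal. The \emph{Abels group} $\abels_n(R)$ consists of the elements of $B_{n+1}(R)$ whose first and last diagonal entries are $1$.

\begin{theorem}[{\cite[Theorem~A, Remarks~3.6, 3.7]{Bux}}]\label{thm:bux}
For $S$ a finite non-empty set of places of a global function field and $n \ge 2$, the group $B_n(\calO_S)$ is of type~$\F_{\abs{S}-1}$ and not of type~$\FP_{\abs{S}}$.
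\end{theorem}

\begin{theorem}[\cite{AB,Brown}]\label{thm:abels_brown}
For $p$ prime and $n \ge 1$, the group $\abels_n(\Z[1/p])$ is of type~$\F_{n-1}$.
\end{theorem}

\section{The Thompson groups as semidirect products}\label{sec:groups}

We begin with the definition from \cite{WZ}; see also \cite{Zar}. For $1 \le k \le n$, the \emph{cloning map} $\kappa_k \colon B_n(R) \to B_{n+1}(R)$ is
\[
\begin{pmatrix}
g_{<,<} & g_{<,k} & g_{<,>}\\
0 & g_{k,k} & g_{k,>}\\
0 & 0 & g_{>,>}
\end{pmatrix}
\longmapsto
\begin{pmatrix}
g_{<,<} & g_{<,k} & g_{<,k} & g_{<,>}\\
0 & g_{k,k} & 0 & 0\\
0 & 0 & g_{k,k} & g_{k,>}\\
0 & 0 & 0 & g_{>,>}
\end{pmatrix}\text{,}
\]
where $<$ and $>$ stand for the indices below and above $k$. Its image $H_k$ consists of those $h \in B_{n+1}(R)$ with
\begin{equation}\label{eq:Hk}
h_{k,j} = 0 \ \text{ for } j > k\text{,} \qquad h_{k,k} = h_{k+1,k+1}\text{,} \qquad h_{i,k} = h_{i,k+1} \ \text{ for } i < k\text{.}
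\end{equation}

The elements of $\Thomp{B_*(R)}$ are classes $[T,g,U]$ of triples, where $T$ and $U$ are trees with the same number $n$ of leaves and $g \in B_n(R)$. The equivalence relation is generated by \emph{expansion}: add a caret to the $k$th leaf of both trees and replace $g$ by $\kappa_k(g)$. The product is determined by $[T,g,U][U,h,V] = [T,gh,V]$. Allowing only matrices from the Abels groups gives the subgroup $\Thomp{\abels_*(R)}$.

\subsection{From trees to finite sets}

For a finite set $P \subseteq D$ let $P^+ \defeq P \cup \{1\}$, and let $K_P$ be a copy of $B_{\abs{P}+1}(R)$ with rows and columns indexed by $P^+$ in increasing order. We write $g(x,y)$ for the entry at the points $x,y \in P^+$, and keep $g_{i,j}$ for the entry in the $i$th row and $j$th column.

Let $Q \subseteq P$. For $x \in P^+$ let $\bar{x}$ be the least element of $Q^+$ with $\bar{x} \ge x$. Define $\kappa_{Q,P} \colon K_Q \to K_P$ by
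\begin{equation}\label{eq:cloning}
\kappa_{Q,P}(g)(x,y) \defeq
\begin{cases}
g(\bar{x},\bar{y}) & \text{if } x = y\text{, or if } x < y \text{ and } x \in Q\text{,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
One reads off that $\kappa_{P,P'} \circ \kappa_{Q,P} = \kappa_{Q,P'}$, and that $\kappa_{Q,P} = \kappa_k$ when $Q$ is $P$ with its $k$th point removed.

The map $\kappa_{Q,P}$ is an injective homomorphism. To see this, let $(e_x)_{x \in P^+}$ be the standard basis of row vectors. The vectors $u_q \defeq \sum_{\bar{x} = q} e_x$ for $q \in Q^+$ and $e_x$ for $x \in P \setminus Q$ form another basis, and $\kappa_{Q,P}(g)$ acts on it by $u_q \mapsto \sum_{q'} g(q,q')u_{q'}$ and $e_x \mapsto g(\bar{x},\bar{x})e_x$.

We may therefore form $K \defeq \varinjlim K_P$ and regard each $K_P$ as a subgroup of $K$.

\begin{observation}[Intersections]\label{obs:intersections}
Let $Q \subseteq P = \{p_1 < \dots < p_n\}$. Inside $K_P = B_{n+1}(R)$ we have $K_Q = \bigcap_{p_k \notin Q} H_k$.
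\end{observation}

\begin{proof}
Since $H_k = K_{P \setminus \{p_k\}}$, the left side lies in the right side. Let $h$ lie in the right side. By \eqref{eq:Hk} its rows indexed by $P \setminus Q$ vanish off the diagonal, $h(x,x) = h(\bar{x},\bar{x})$ for all $x$, and $h(x,y) = h(x,\bar{y})$ for $x < y$. So $h$ is the image under $\kappa_{Q,P}$ of its submatrix with rows and columns in $Q^+$.
\end{proof}

\subsection{The splitting}

Formula \eqref{eq:cloning} involves only the order on $D$. Hence $F$ acts on $K$, with $f$ sending a matrix in $K_P$ to the same matrix in $K_{f(P)}$. The first and last diagonal entries are preserved by \eqref{eq:cloning}, so they define an $F$-invariant homomorphism $K \to R^\times \times R^\times$. Let $L$ be its kernel. For $P \ne \emptyset$ the homomorphism is already surjective on $K_P$, and thus
\begin{equation}\label{eq:L}
K = LK_P \quad \text{and} \quad L \cap K_P = \abels_{\abs{P}}(R)\text{.}
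\end{equation}

\begin{observation}[Splitting]\label{obs:splitting}
We have $\Thomp{B_*(R)} \cong K \rtimes F$ and $\Thomp{\abels_*(R)} \cong L \rtimes F$.
\end{observation}

\begin{proof}
Send $[T,g,U]$ to $g f_{T,U}$, where $g$ is read in $K_{P(T)}$. An expansion changes neither $f_{T,U}$ nor the element $g \in K$, so this is well defined. It is a homomorphism because $f_{T,U}f_{U,V} = f_{T,V}$ and $f_{T,U}$ conjugates a matrix in $K_{P(U)}$ to the same matrix in $K_{P(T)}$. It is injective because $g f_{T,U} = 1$ forces $T = U$ and $g = 1$. It is surjective because, given $g \in K$ and $f \in F$, we can write $f = f_{T,U}$ with $T$ so large that $g \in K_{P(T)}$. The second isomorphism is the restriction of the first.
\end{proof}

\section{Coset complexes}\label{sec:cosets}

Let $C_n$ be the coset complex of $B_{n+1}(R)$ with respect to $H_1,\dots,H_n$. It has a vertex \emph{of type $k$} for each coset $gH_k$, and its simplices are the sets $\{gH_k \mid k \in I\}$ with $g \in B_{n+1}(R)$ and $\emptyset \ne I \subseteq \{1,\dots,n\}$. The vertices of a simplex have distinct types, and $C_0$ is empty.

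\begin{observation}[Links]\label{obs:links}
In $C_n$, the link of a simplex with $j$ vertices is isomorphic to $C_{n-j}$.
\end{observation}

\begin{proof}
Write $B_{n+1}(R) = K_P$ with $P = \{p_1 < \dots < p_n\}$. After a translation, the simplex is $\{H_k \mid p_k \notin Q\}$ for some $Q \subseteq P$ with $\abs{Q} = n-j$. By Observation~\ref{obs:intersections}, its link consists of the simplices $\{gH_k \mid k \in I\}$ with $g \in K_Q$ and $p_k \in Q$ for all $k \in I$. The map $gH_k \mapsto gH_k \cap K_Q = gK_{Q \setminus \{p_k\}}$ identifies this with the coset complex of $K_Q$.
\end{proof}

Let $C_n'$ be the full subcomplex of $C_n$ on the vertices of type at least $2$. Let $C_{n-1}[R]$ be the complex whose vertices are the vertices of $C_{n-1}$ equipped with a \emph{label} from $R$, and whose simplices are the simplices of $C_{n-1}$ with one label chosen for each vertex. The next lemma is the heart of the positive result.

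\begin{lemma}[Deleting the first row]\label{lem:labels}
For $n \ge 2$ there is an isomorphism $C_n' \to C_{n-1}[R]$. It takes the link in $C_n$ of the vertex $H_1$ to the subcomplex in which all labels are $0$.
\end{lemma}

\begin{proof}
Let $\pi \colon B_{n+1}(R) \to B_n(R)$ be the homomorphism that deletes the first row and column, and let $H_1',\dots,H_{n-1}' \le B_n(R)$ be the subgroups defining $C_{n-1}$. Fix $2 \le k \le n$. By \eqref{eq:Hk},
\begin{equation}\label{eq:delete}
h \in H_k \quad \Longleftrightarrow \quad \pi(h) \in H_{k-1}' \ \text{ and } \ h_{1,k} = h_{1,k+1}\text{.}
\end{equation}
In particular $\pi(H_k) = H_{k-1}'$. Define
\[
\Phi(gH_k) \defeq \bigl(\pi(g)H_{k-1}',\ \lambda_k(g)\bigr)\text{,} \qquad \text{where} \quad \lambda_k(g) \defeq (g_{1,k} - g_{1,k+1})\,g_{k,k}^{-1}\text{.}
\]
Let $v$ be the column vector with $v_k = 1$, $v_{k+1} = -1$ and all other entries $0$, so that $\lambda_k(g) = (gv)_1\, g_{k,k}^{-1}$. For $h \in H_k$ we have $hv = v h_{k,k}$ by \eqref{eq:Hk}, and also $(gh)_{k,k} = g_{k,k}h_{k,k}$. Thus $\lambda_k(gh) = \lambda_k(g)$, and $\Phi$ is a well defined simplicial map.

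Suppose $\Phi(gH_k) = \Phi(g'H_k)$. Changing $g'$ within its coset, we may assume $\pi(g) = \pi(g')$. Then $gv$ and $g'v$ agree below the first entry, and they agree in the first entry because the labels do. So $h \defeq g^{-1}g'$ satisfies $\pi(h) = 1$ and $h_{1,k} - h_{1,k+1} = (hv)_1 = v_1 = 0$. By \eqref{eq:delete} it lies in $H_k$. Hence $\Phi$ is injective on vertices.

Once $\pi(g)$ is given, the first row of $g$ can be chosen so that $\lambda_2(g),\dots,\lambda_n(g)$ take any prescribed values. Hence $\Phi$ is surjective on simplices, and so is an isomorphism.

Finally, the link of $H_1$ consists of the simplices $\{gH_k \mid k \in I\}$ with $g \in H_1$ and $1 \notin I$. The first row of such a $g$ vanishes off the diagonal, so all labels are $0$. Every simplex of $C_{n-1}$ occurs, since $\pi(H_1) = B_n(R)$.
\end{proof}

\begin{proposition}\label{prop:connectivity}
The complex $C_n$ is $d$-connected whenever $n \ge 2d+3$.
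\end{proposition}

\begin{proof}
We induct on $n$. The claim is clear for $d \le -1$, so let $d \ge 0$. Identify $C_n'$ with $C_{n-1}[R]$ by Lemma~\ref{lem:labels}. Let $Y_j$ be the union of the closed star of $H_1$ with all simplices of $C_n'$ that have at most $j$ non-zero labels. Then $Y_0$ is just the star, which is contractible, and $Y_{n-1}$ contains $C_n'$.

Let $1 \le j \le n-1$, and let $\sigma$ be a simplex of $C_n'$ with $j$ vertices, all with non-zero labels. Let $M_\sigma$ be the part of its link in $C_n'$ in which all labels are $0$. This is a copy of a link in $C_{n-1}$, so $M_\sigma \cong C_{n-1-j}$ by Observation~\ref{obs:links}. Since
\[
n-1-j \ge 2d+2-j \ge 2(d-j)+3\text{,}
\]
it is $(d-j)$-connected by induction. Now $Y_j$ is the union of $Y_{j-1}$ with the contractible joins $\sigma * M_\sigma$, and any two of these meet only inside $Y_{j-1}$. The intersection of $\sigma * M_\sigma$ with $Y_{j-1}$ is $\partial\sigma * M_\sigma$. This is the $(j-1)$-fold suspension of $M_\sigma$ and so is $(d-1)$-connected. By Observation~\ref{obs:gluing}, the pair $(Y_j,Y_{j-1})$ is $d$-connected.

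To get from $Y_{n-1}$ to $C_n$ we add the stars of the remaining vertices of type $1$. These vertices are pairwise non-adjacent. Their links lie in $C_n'$ and are isomorphic to $C_{n-1}$, which is $(d-1)$-connected by induction. So $(C_n,Y_{n-1})$ is $d$-connected as well. Since $Y_0$ is contractible, $C_n$ is $d$-connected.
\end{proof}

\section{Finiteness properties}\label{sec:fin}

Every group is of type~$\F_0$, so we fix $m \ge 1$. We identify the two Thompson groups with $K \rtimes F$ and $L \rtimes F$ by Observation~\ref{obs:splitting}.

\subsection{Positive finiteness properties}

\begin{theorem}\label{thm:positive}
If $B_n(R)$ is of type~$\F_m$ for all large $n$, then so is $\Thomp{B_*(R)}$. If $\abels_n(R)$ is of type~$\F_m$ for all large $n$, then so is $\Thomp{\abels_*(R)}$.
\end{theorem}

\begin{proof}
Let $N$ be $K$ in the first case and $L$ in the second, and let $G \defeq N \rtimes F$. By hypothesis and \eqref{eq:L}, there is an $a \ge 1$ such that $K = NK_P$ and $N \cap K_P$ is of type~$\F_m$ whenever $\abs{P} \ge a$.

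\smallskip
\emph{The space.} Consider the pairs $(P,gK_P)$, where $P \subseteq D$ is finite with $\abs{P} \ge a$ and $g \in K$. Order them by inclusion in both coordinates, and let $X$ be the geometric realization. Any two pairs lie below $(P',K_{P'})$ for $P'$ large enough, so the poset is directed and $X$ is contractible. An element $hf \in G$, with $h \in N$ and $f \in F$, acts by
\[
hf \cdot (P,gK_P) \defeq \bigl(f(P),\ h\,(fgf^{-1})\,K_{f(P)}\bigr)\text{.}
\]
We call $\abs{P}$ the \emph{height} of the pair. Let $X_n$ be the $G$-invariant subcomplex spanned by the vertices of height at most $n$.

\smallskip
\emph{Orbits and stabilizers.} The smallest coset in a chain contains an element of $N$. Translating by its inverse brings the chain into the form
\[
(P_0,K_{P_0}) < \dots < (P_d,K_{P_d})\text{.}
\]
Since $F$ is transitive on the subsets of $D$ of each finite size, $X_n$ has finitely many orbits of simplices. The element $hf$ stabilizes the displayed chain if and only if $h \in K_{P_0}$ and $f \in F_{P_d}$. So the stabilizer is $(N \cap K_{P_0}) \times F_{P_d}$, which is of type~$\F_m$.

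\smallskip
\emph{Descending links.} Let $n \ge 2m+a$. Distinct vertices of height $n$ are incomparable, so $X_n$ arises from $X_{n-1}$ by coning off the poset below each of them. After a translation, the vertex is $(P,K_P)$ with $P = \{p_1 < \dots < p_n\}$. Below it lie the pairs $(Q,gK_Q)$ with $Q \subsetneq P$, $\abs{Q} \ge a$ and $g \in K_P$. By Observation~\ref{obs:intersections}, the map
\[
(Q,gK_Q) \longmapsto \{gH_k \mid p_k \notin Q\}
\]
is an anti-isomorphism onto the poset of simplices of $C_n$ with at most $n-a$ vertices. So the complex being coned off is the barycentric subdivision of the $(n-a-1)$-skeleton of $C_n$. As $n \ge 2m+1$ and $n-a-1 \ge m$, it is $(m-1)$-connected by Proposition~\ref{prop:connectivity}.

\smallskip
Observation~\ref{obs:gluing} now shows that $(X_n,X_{n-1})$ is $m$-connected for all $n \ge 2m+a$. For these $n$ the pair $(X,X_n)$ is then $m$-connected too, so $X_n$ is $(m-1)$-connected. By Brown's criterion, $G$ is of type~$\F_m$.
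\end{proof}

Theorems~\ref{thm:abels_brown} and~\ref{thm:positive} give:

\begin{theorem}\label{thm:abels}
For every prime $p$, the group $\Thomp{\abels_*(\Z[1/p])}$ is of type~$\F_\infty$. \qed
\end{theorem}

\subsection{Negative finiteness properties}

Let $G \defeq K \rtimes F$, and let $B \le G$ be the subgroup $K_{\{1/2\}} = B_2(R)$.

\begin{lemma}[Quasi-retraction]\label{lem:retraction}
There is a map $r \colon G \to B$ that is the identity on $B$ and such that, for each $s \in G$, the set $\{r(x)^{-1}r(xs) \mid x \in G\}$ is finite.
\end{lemma}

\begin{proof}
If $p$ is the $k$th point of $P$, let $\beta_p \colon K_P \to B_2(R)$ be the homomorphism that extracts the diagonal block in rows and columns $k$ and $k+1$. Let $Q \subseteq P$ and $h \in K_Q$. By \eqref{eq:cloning}, the block $\beta_p(\kappa_{Q,P}(h))$ equals $\beta_p(h)$ if $p \in Q$, and equals the scalar matrix with entry $h(\bar{p},\bar{p})$ if $p \notin Q$. The first case shows that we get a homomorphism $\beta_p \colon K \to B$ for each $p \in D$. The two cases together show that $\{\beta_p(h) \mid p \in D\}$ is finite for each $h \in K$.

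Put $r(gf) \defeq \beta_{1/2}(g)$ for $g \in K$ and $f \in F$. This is the identity on $B$. If $x = gf$ and $s = hf'$, then $xs = g(fhf^{-1})ff'$, and therefore
\begin{equation}\label{eq:retraction}
r(x)^{-1}r(xs) = \beta_{1/2}(fhf^{-1}) = \beta_{f^{-1}(1/2)}(h)\text{.}
\end{equation}
For fixed $s$ this takes only finitely many values.
\end{proof}

What remains is Alonso's argument \cite[Theorem~8]{Alonso}. We include it, in a form that does not presuppose finite generation.

\begin{theorem}\label{thm:negative}
If $\Thomp{B_*(R)}$ is of type~$\F_m$ (respectively $\FP_m$), then so is $B_2(R)$.
\end{theorem}

\begin{proof}
Any group $\Gamma$ acts with finite stabilizers on the contractible complex $E(\Gamma)$ whose simplices are all the finite non-empty subsets of $\Gamma$. For a finite set $A \subseteq \Gamma$ containing $1$, let $E_A(\Gamma)$ consist of the simplices $\sigma$ with $x^{-1}y \in A$ for all $x,y \in \sigma$. These subcomplexes are invariant, have finitely many orbits of simplices, and have directed union $E(\Gamma)$. So Brown's criterion applies to them.

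Let $A \subseteq B$ be finite with $1 \in A$. By the criterion for $G$, there is a finite $A' \supseteq A$ in $G$ such that $E_A(G) \to E_{A'}(G)$ is trivial on $\pi_i$ (respectively $\tilde{H}_i$) for $i < m$. By Lemma~\ref{lem:retraction}, the set $A'' \defeq \{r(x)^{-1}r(xs) \mid x \in G,\ s \in A'\}$ is finite and contains $A$. The map $r$ is simplicial from $E_{A'}(G)$ to $E_{A''}(B)$, and the composite
\[
E_A(B) \hookrightarrow E_A(G) \hookrightarrow E_{A'}(G) \xrightarrow{\ r\ } E_{A''}(B)
\]
is the inclusion. This inclusion is therefore trivial on $\pi_i$ (respectively $\tilde{H}_i$) for $i < m$, and the criterion for $B$ finishes the proof.
\end{proof}

Theorems~\ref{thm:positive} and~\ref{thm:negative} establish \eqref{eq:bounds}. Taking $R = \calO_S$ in both and applying Theorem~\ref{thm:bux}, we arrive at the main result.

\begin{theorem}\label{thm:borel}
If $S$ is a finite non-empty set of places of a global function field, with ring of $S$-integers $\calO_S$, then $\Thomp{B_*(\calO_S)}$ is of type~$\F_{\abs{S}-1}$ and is not of type~$\FP_{\abs{S}}$. \qed
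\end{theorem}

\begin{thebibliography}{FKLZ25}

\bibitem[AB87]{AB}
H.~Abels and K.~S.~Brown, \emph{Finiteness properties of solvable $S$-arithmetic groups: an example}, J. Pure Appl. Algebra \textbf{44} (1987), 77--83.

\bibitem[AH93]{AH}
H.~Abels and S.~Holz, \emph{Higher generation by subgroups}, J. Algebra \textbf{160} (1993), 310--341.

\bibitem[Alo94]{Alonso}
J.~M.~Alonso, \emph{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra \textbf{95} (1994), 121--129.

\bibitem[BCK15]{BCK}
L.~Bartholdi, Y.~de~Cornulier and D.~H.~Kochloukova, \emph{Homological finiteness properties of wreath products}, Q. J. Math. \textbf{66} (2015), 437--457.

\bibitem[BWW05]{BWW}
A.~Bj\"orner, M.~L.~Wachs and V.~Welker, \emph{Poset fiber theorems}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1877--1899.

\bibitem[Bro87]{Brown}
K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

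\bibitem[BG84]{BG}
K.~S.~Brown and R.~Geoghegan, \emph{An infinite-dimensional torsion-free $\FP_\infty$ group}, Invent. Math. \textbf{77} (1984), 367--381.

\bibitem[Bux04]{Bux}
K.-U.~Bux, \emph{Finiteness properties of soluble arithmetic groups over global function fields}, Geom. Topol. \textbf{8} (2004), 611--644.

\bibitem[CFP96]{CFP}
J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem[FKLZ25]{FKLZ}
F.~Fournier-Facio, P.~H.~Kropholler, R.~A.~Lyman and M.~C.~B.~Zaremsky, \emph{Finiteness properties of stabilisers of oligomorphic actions}, arXiv:2506.02319.

\bibitem[HW10]{HW}
A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class groups of $3$-manifolds}, Duke Math. J. \textbf{155} (2010), 205--269.

\bibitem[KM14]{KM}
P.~H.~Kropholler and A.~Martino, \emph{Graph-wreath products and finiteness conditions}, arXiv:1407.0302.

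\bibitem[SR19]{SR}
Y.~Santos~Rego, \emph{On the finiteness length of some soluble linear groups}, arXiv:1901.06704.

\bibitem[SWZ19]{SWZ}
R.~Skipper, S.~Witzel and M.~C.~B.~Zaremsky, \emph{Simple groups separated by finiteness properties}, Invent. Math. \textbf{215} (2019), 713--740.

\bibitem[WZ18]{WZ}
S.~Witzel and M.~C.~B.~Zaremsky, \emph{Thompson groups for systems of groups, and their finiteness properties}, Groups Geom. Dyn. \textbf{12} (2018), 289--358.

\bibitem[Zar16]{Zar}
M.~C.~B.~Zaremsky, \emph{A user's guide to cloning systems}, arXiv:1606.08762.

\end{thebibliography}

\end{document}
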